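\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{A}{Theorem 5.5}
\newtheorem*{B}{Theorem 6.4}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ed}{\operatorname{e-dim}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Zi}{\mathbb Z_{p^\infty}}
\newcommand{\Zl}{\mathbb Z_{(p)}}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Selections and infinite complexes]
{Selections of multivalued mappings and extension dimension for infinite complexes}
\author{Claude}
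\date{Autonomous unpublished manuscript}
\keywords{Continuous selection; extension dimension; cohomological dimension}
\subjclass{Primary: 54C65; Secondary: 55M10, 54F45}

\begin{abstract}
The finite-dimensional selection theorem in extension dimension $[L]$ is known for finite complexes $L$. We prove it for quasi-finite complexes and, with a longer filtration, for every countable complex provided $\ed(X\times I)\le[L]$. For a simply connected $L$, we show that a theorem of this kind holds over all finite-dimensional compacta of extension dimension $\le[L]$ exactly when, for each prime $p$, the complex imposes the same bound on $\dim_{\Z_p}$ and on $\dim_{\Zi}$.
\end{abstract}

\maketitle

\section{Introduction and Preliminary Definitions}

Michael's theorem \cite{Mi} gives continuous selections over an $n$-dimensional paracompact space when the values of a multivalued mapping are $(n-1)$-connected and equi-locally so. Shchepin and Brodsky \cite{SB} replaced the global hypothesis by the existence of a suitable filtration. Both results have counterparts in extension theory, where a complex $L$ takes the place of $S^n$. One writes $\ed X\le[L]$ if all mappings from closed subsets of $X$ to $L$ extend over $X$. Karasev \cite{Ka1} proved a Michael-type theorem for finite $L$ and compact range. Brodsky, Chigogidze and Karasev \cite{BCK} proved the filtered theorem for finite $L$. A variant for strongly lower semicontinuous mappings of $C$-spaces is given in \cite{BC}.

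The purpose of this paper is to find out what happens when $L$ is infinite. Throughout, $L$ is a countable locally finite $CW$-complex; every countable complex has such a model. The following notions are taken from \cite{BCK}.

\begin{defin}
A pair $V\subset U$ is {\it $[L]$-connected} if, whenever $B$ is closed in a paracompact space $Z$ with $\ed Z\le[L]$, each mapping $B\to V$ extends to a mapping $Z\to U$. We write $U\in AE([L])$ if the pair $U\subset U$ is $[L]$-connected.

A multivalued mapping $F\colon X\to Y$ with graph $\Gamma_F$ is {\it lower $[L]$-continuous} if, given $(x,y)\in\Gamma_F$ and a neighbourhood $U$ of $y$, one can find neighbourhoods $V\subset U$ of $y$ and $O$ of $x$ such that $V\cap F(x')\subset U\cap F(x')$ is $[L]$-connected for all $x'\in O$. It is {\it complete} if $\Gamma_F$ lies in a $G_\delta$-subset of $X\times Y$ in which every $\{x\}\times F(x)$ is closed.

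A filtration $F_0\subset\dots\subset F_N$ of multivalued mappings is {\it fiberwise $[L]$-connected} if all pairs $F_i(x)\subset F_{i+1}(x)$ are $[L]$-connected.
\end{defin}

\begin{defin}
A space $X$ has the {\it $[L]$-selection property of length $N$} if the following holds. Let $F_0\subset\dots\subset F_N$ be a fiberwise $[L]$-connected filtration of lower $[L]$-continuous mappings from $X$ to a complete metric space, where $F_0$ has nonempty values and $F_N$ is complete. Then every continuous selection of $F_0$ over a closed subset of $X$ extends to a continuous selection of $F_N$.
\end{defin}

For any $N$, the constant filtration turns this property into a theorem of Michael's type for complete lower $[L]$-continuous mappings with values in $AE([L])$. Theorem 6.4 of \cite{BCK} establishes the property of length $n$, with all $F_i$ assumed complete, when $L$ is finite, $[L]\le[S^n]$, and $X$ is paracompact with $\ed X\le[L]$.

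Two classes of complexes appear in our results. Following Karasev \cite{Ka2}, $L$ is {\it quasi-finite} if each finite subcomplex $P$ lies in a finite subcomplex $P'$ such that $P\subset P'$ is $[L]$-connected. Some quasi-finite complexes do not have the extension type of any finite complex \cite{Ka2}. For the second class, let $L$ be simply connected and put
\[
D_L(G)=\sup\{\dim_GZ: Z\text{ is a finite-dimensional compactum},\ \ed Z\le[L]\}.
\]
This function depends only on the homology of $L$ (Lemma~\ref{D}). Borrowing a term used for compacta in \cite{Dr3}, we call $L$ {\it deficient} if $D_L(\Z_p)>D_L(\Zi)$ for some prime $p$.

\begin{A}
Let $X$ be a paracompact space with $\dim X\le n$ and $\ed X\le[L]$.

$(1)$ If $L$ is quasi-finite, then $X$ has the $[L]$-selection property of length $n$.

$(2)$ If $L$ is simply connected and not deficient, and $X$ is a compactum, then $X$ has the $[L]$-selection property of length $3^n$.

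$(3)$ If $\ed(X\times I)\le[L]$, then $X$ has the $[L]$-selection property of length $3^n$, with no restriction on $L$.
\end{A}

Part (1) contains the theorem of \cite{BCK}. Part (2) is best possible as far as $L$ is concerned:

\begin{B}
For a simply connected complex $L$ the following are equivalent:

$(a)$ $L$ is not deficient;

$(b)$ every finite-dimensional compactum $X$ with $\ed X\le[L]$ has the $[L]$-selection property of some length;

$(c)$ for every such $X$ and every $\Phi\colon X\to l_2$ with open graph and values in $AE([L])$, continuous selections of $\Phi$ over closed subsets extend over $X$.
\end{B}

For example, Michael's theorem for cohomological dimension $\dim_G\le k$, where $k\ge2$, holds on finite-dimensional paracompact spaces for $G=\Q,\ \Z_p,\ \Zl$ and fails for $G=\Zi$ (Corollary~\ref{EM}). The complex $S^3\vee M(\Q,2)$ is deficient. So finiteness cannot simply be deleted from the theorem of \cite{BCK}, nor the factor $I$ from part (3). We do not claim that $3^n$ is the least length, and we do not classify complexes that are not simply connected.

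The proof in \cite{BCK} rests on the fact that an $[L]$-connected pair $C\subset U$ with $C$ compact can be shrunk to a compact one. Karasev and Valov \cite[Theorem 2.1]{KV} showed that this fact characterizes quasi-finite complexes, and our part (1) builds on their result. They also showed that no $K(G,k)$ with $G\ne0$, $k\ge2$, is quasi-finite \cite[Corollary 2.2]{KV}, so parts (2) and (3) need another method. On the negative side, the closest work is that of Dranishnikov and Levin \cite{DL}. They disproved the formula $\dim X\le\sup_y\dim(Y\times f^{-1}(y))$ by mappings onto deficient compacta. Since formulas of this type follow from selection theorems, their examples already point to a failure for some infinite complexes. Our construction is independent of theirs and applies to every deficient complex.

Section~\ref{S:open} reduces the problem to mappings with open graph. It follows the shrinking scheme of \cite{Mi,SB,BCK}, but uses no compact-valued selections. Section~\ref{S:bock} collects what we need from Bockstein theory. In Section~\ref{S:homotopy} we describe the effect of a long chain of $[L]$-connected pairs on homotopy groups; the model here is Dranishnikov's extension theorem \cite{Dr2}. In Section~\ref{S:sel} selections are built over skeleta of nerves, as in \cite{Us,Gu}. In our setting the local extension problems are not all solvable, and we show instead that their obstruction classes vanish in sheaf cohomology. Section~\ref{S:def} contains the counterexamples and Section~\ref{S:appl} the applications.

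We end with conventions. A compactum is a compact metric space, and singlevalued mappings are continuous. A set $\U\subset X\times Y$ is identified with the multivalued mapping $x\mapsto\U(x)$ of which it is the graph. Cohomology is \v Cech cohomology, and $\dim_GX\le k$ means that $H^j(X,B;G)=0$ for all $j>k$ and all closed $B$. For paracompact $X$ and countable $G$ this is equivalent to $\ed X\le[K(G,k)]$. We use two known facts.

\begin{itemize}
\item[(O)] If $Z$ is paracompact, $\dim Z\le m$, and $\omega$ is an open cover, then $Z=Z_0\cup\dots\cup Z_m$, where each $Z_i$ is the union of a discrete family of closed sets refining $\omega$ (Ostrand; see \cite{En}).
\item[(P)] To prove that a pair of Polish spaces is $[L]$-connected, it suffices to test it on Polish spaces $Z$ \cite[Proposition A.1]{BCK}.
\end{itemize}

\section{Reduction to mappings with open graph}\label{S:open}

Fix $L$, an integer $n\ge0$ and a paracompact space $X$. Let $\T$ be the class of paracompact spaces $Z$ with $\ed Z\le[L]$ and $\dim Z\le n+1$. Testing only on $\T$, we obtain the weaker notions of {\it $\T$-connected} pairs and {\it lower $\T$-continuous} mappings. The larger member of a $\T$-connected pair is nonempty, so lower $\T$-continuity implies lower semicontinuity. It is also preserved when the graph is intersected with an open set.

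Let $E$ be a Banach space and $F\colon X\to E$ a multivalued mapping. A {\it box cover} of $F$ is a cover $\alpha$ of $\Gamma_F$ by sets $O\times V$, where $O\subset X$ is open and $V\subset E$ is an open ball. Put $\alpha(x)=\{V: O\times V\in\alpha,\ x\in O\}$. For box covers we write $\beta\prec\alpha$ if, for each $x$ and each $V\in\beta(x)$, the ball $V$ meets $F(x)$ and there is $U\in\alpha(x)$ containing $\St(V,\beta(x))$ such that the pair
\[
\St(V,\beta(x))\cap F(x)\subset U\cap F(x)
\]
is $\T$-connected. We compare covers fiber by fiber because $X\times E$ need not be normal.

\begin{lem}\label{box}
If $F$ is lower $\T$-continuous, then for every box cover $\alpha$ there is a box cover $\beta\prec\alpha$.
\end{lem}

\begin{proof}
For each point $(x,y)\in\Gamma_F$ take a box $O'\times U\in\alpha$ containing it. Choose $r\in(0,1]$ and an open neighbourhood $O\subset O'$ of $x$ such that $B(y,9r)\subset U$ and, for $x'\in O$, the set $F(x')$ meets $B(y,r)$ and the pair $B(y,9r)\cap F(x')\subset U\cap F(x')$ is $\T$-connected. Let $\beta$ consist of the boxes $O\times B(y,r)$.

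Given $V\in\beta(x)$, consider the balls of $\beta(x)$ meeting $V$. Pick one, $B(y,r)$, whose radius exceeds half the supremum of their radii. Then $\St(V,\beta(x))\subset B(y,9r)$, and the corresponding $U$ is as required.
\end{proof}

The next lemma is a variant of \cite[Theorem 4.3]{BCK}.

\begin{lem}\label{push}
Let $F$ be lower $\T$-continuous and let $\U$ be an open neighbourhood of $\Gamma_F$ such that all pairs $F(x)\subset\U(x)$ are $\T$-connected. Then there is an open neighbourhood $\V\subset\U$ of $\Gamma_F$ such that all pairs $\V(x)\subset\U(x)$ are $\T$-connected.
\end{lem}

\begin{proof}
Choose $\beta_0\prec\dots\prec\beta_{n+2}$ with the boxes of $\beta_{n+2}$ inside $\U$, and put $\V=\bigcup\beta_0$. Let $B$ be closed in $Z\in\T$ and let $g\colon B\to\V(x)$. By (O), $B=B_0\cup\dots\cup B_{n+1}$, where $B_i$ is a discrete union of closed pieces, each sent by $g$ into a member of $\beta_0(x)$.

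Suppose that $g'\colon\bigcup_{j<i}B_j\to F(x)$ is defined and is $\beta_i(x)$-close to $g$. A piece $C$ of $B_i$ is sent by $g$ into some $V\in\beta_i(x)$, and the values already taken by $g'$ on $C$ lie in $\St(V,\beta_i(x))\cap F(x)$. So $g'$ extends over $C$ with values in $U\cap F(x)$, where $V\subset U\in\beta_{i+1}(x)$. By induction we obtain $g'\colon B\to F(x)$ such that all segments $[g(b),g'(b)]$ lie in $\U(x)$.

Extend $g'$ to $h'\colon Z\to\U(x)$ and $g$ to $h\colon Z\to E$. The points $z$ with $[h(z),h'(z)]\subset\U(x)$ form an open neighbourhood of $B$. Let $\lambda\colon Z\to[0,1]$ equal $1$ on $B$ and $0$ off this neighbourhood. Then $\lambda h+(1-\lambda)h'$ extends $g$ and takes values in $\U(x)$.
\end{proof}

\begin{defin}
An {\it open $N$-filtration over $X$} is a sequence of open sets $\U_0\subset\dots\subset\U_N$ in $X\times E$, for some Banach space $E$, such that all $\U_0(x)$ are nonempty and all pairs $\U_i(x)\subset\U_{i+1}(x)$ are $\T$-connected.
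\end{defin}

\begin{thm}\label{reduction}
If the last term of every open $N$-filtration over $X$ has a continuous selection, then $X$ has the $[L]$-selection property of length $N$.
\end{thm}

\begin{proof}
Let $f$ be a selection of $F_0$ over a closed set $A$. Replacing $F_i(x)$ by $\{f(x)\}$ for $x\in A$ preserves all hypotheses, so it suffices to find a selection of $F=F_N$. Embed the range isometrically in a Banach space $E$; its image is closed.

Call an open set $\W\subset X\times E$ {\it good} if each open neighbourhood of $\W\cap\Gamma_F$ has a continuous selection. Suppose that $F\cap\W$ contains a fiberwise $\T$-connected filtration of length $N$ consisting of lower $\T$-continuous mappings with nonempty values. Then $\W$ is good: applying Lemma~\ref{push} $N$ times, we make any open neighbourhood of $\W\cap\Gamma_F$ the last term of an open $N$-filtration. In particular, $X\times E$ is good.

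{\it Claim.} Let $\W$ be good, let $\mathcal O\supset\Gamma_F$ be open, and let $\varepsilon>0$. Then there is a good set $\W'$ such that each $\W'(x)$ meets $F(x)$, has diameter at most $\varepsilon$, and has closure contained in $\W(x)\cap\mathcal O(x)$.

Put $\Phi=F\cap\W$. Take box covers $\beta_0\prec\dots\prec\beta_{N+1}$ of $\Phi$ such that every box $O\times U$ of $\beta_{N+1}$ satisfies $\operatorname{diam}U\le\varepsilon$ and $O\times\overline U\subset\W\cap\mathcal O$. Since $\W$ is good, $\bigcup\beta_0$ has a continuous selection $h$. Put $\W_i(x)=\St(h(x),\beta_i(x))$. These sets $\W_i$ are open in $X\times E$, and $\W_0(x)$ meets $\Phi(x)$. If $h(x)\in V\in\beta_i(x)$ and $U\in\beta_{i+1}(x)$ is given by the relation $\prec$, then
\[
\W_i(x)\subset\St(V,\beta_i(x))\subset U\subset\W_{i+1}(x).
\]
Hence the filtration $\{\Phi\cap\W_i\}_{i=0}^N$ is fiberwise $\T$-connected, and $\W'=\W_N$ is good. Each $\W_N(x)$ lies in a member of $\beta_{N+1}(x)$. This proves the claim.

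Write the $G_\delta$-set given by completeness of $F$ as $\bigcap_j\mathcal O_j$, with $\mathcal O_j$ open in $X\times E$. Applying the claim with $\mathcal O_j$ and $\varepsilon=2^{-j}$, we obtain a decreasing sequence of good sets $\W^j$. Continuous selections of these sets converge uniformly to a mapping $s$. The point $s(x)$ lies in $\overline{F(x)}$ and in every $\mathcal O_j(x)$. Therefore $s(x)\in F(x)$.
\end{proof}

\section{The Bockstein function of a complex}\label{S:bock}

Let $\sigma$ consist of $\Q$ and the groups $\Z_p,\Zi,\Zl$ for all primes $p$. For an abelian group $G$, the family $\sigma(G)\subset\sigma$ contains $\Zl$ if $G/\Tor G$ is not $p$-divisible, and $\Q$ if $G/\Tor G$ is nonzero and divisible. It contains $\Z_p$ if the $p$-torsion of $G$ is not divisible, and $\Zi$ if it is nonzero and divisible. A {\it Bockstein function} is a function $d\colon\sigma\to\{0,1,\dots,\infty\}$ such that, for all $p$,
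\begin{gather}
d(\Zi)\le d(\Z_p)\le d(\Zi)+1,\qquad \max\{d(\Q),d(\Z_p)\}\le d(\Zl),\notag\\
d(\Zl)\le\max\{d(\Q),\,d(\Zi)+1\},\label{BI5}\\
d(\Zi)\le\max\{d(\Q),\,d(\Zl)-1\}.\label{BI6}
\end{gather}
A supremum of Bockstein functions is again one. We use the following results; see also \cite[Sections 2 and 3]{DL}.

\begin{itemize}
\item[(B)] For a compactum $Z$, the function $d_Z(G)=\dim_GZ$ on $\sigma$ is a Bockstein function. For any $G$ one has $\dim_GZ=\sup\{d_Z(H):H\in\sigma(G)\}$ (Bockstein; see \cite{Dr3}).
\item[(R)] Every bounded Bockstein function $d\ge1$ equals $d_Z$ for a compactum $Z$ with $\dim Z=\max d$ \cite{Dr1}.
\item[(E)] If $Z$ is separable metrizable and $\ed Z\le[L]$, then $\dim_{H_k(L)}Z\le k$ for all $k\ge1$. The converse holds if $Z$ is finite-dimensional and $L$ is simply connected \cite{Dr2,Dy1,Dy2}.
\item[(D)] For metrizable $Z$, the class of groups $G$ with $\dim_GZ\le k$ is closed under direct limits. If it contains $G$, then it contains the torsion groups of $\sigma(G)$. It also contains $\Q$ if $G\ne\Tor G$, and the $p$-adic integers $\widehat\Z_p$ if $\Zl\in\sigma(G)$ \cite[Theorems A and B]{Dy1}.
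\end{itemize}

In this section and the next, $L$ is simply connected. We write
\[
D=D_L,\qquad m_0=D(\Q),\qquad m_p=D(\Zi),\qquad l_p=D(\Zl).
\]
By (B), for a subring $R\subset\Q$ the number $D(R)$ is the supremum of $m_0$ and of the $l_p$ with $1/p\notin R$.

\begin{lem}\label{D}
$(1)$ On $\sigma$, the function $D$ is the largest Bockstein function $d$ such that
\begin{equation}\label{constraint}
d(H)\le k\quad\text{whenever }H\in\sigma(H_k(L)),\ k\ge1.
\end{equation}
In particular, $D\ge2$ on $\sigma$.

$(2)$ A finite-dimensional compactum $Z$ has $\ed Z\le[L]$ if and only if $d_Z\le D$.

$(3)$ If $Z$ is paracompact and $\ed Z\le[L]$, then $\dim_GZ\le D(G)$ for $G=\Q,\Z_p,\Zi$.
\end{lem}

\begin{proof}
By (B) and (E), a finite-dimensional compactum $Z$ has $\ed Z\le[L]$ exactly when $d_Z$ satisfies \eqref{constraint}. Hence $D$ is a Bockstein function satisfying \eqref{constraint}, and (2) follows.

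Let $d$ be any Bockstein function satisfying \eqref{constraint}; we may assume $d\ge1$. For $N\ge2$ replace $d$ by $\min\{d,N\}$, except that on the groups $\Zi$ we use $\min\{d,N-1\}$ if $d(\Q)<N$. The result is a bounded Bockstein function, so it is at most $D$ by (R). Letting $N\to\infty$ gives (1).

In (3) we may assume that $Z$ is Polish, by (P) applied to $K(G,D(G))$. Put $d(G)=\dim_GZ$ for $G=\Q,\Z_p,\Zi$, and $d(\Zl)=\dim_{\widehat\Z_p}Z$. By (D) we have $d(\Zi)\le d(\Z_p)$ and $d(\Q)=\dim_{\Q_p}Z\le d(\Zl)$, where $\Q_p$ is the $p$-adic field. The other inequalities for a Bockstein function follow from the short exact sequences
\[
\Z_p\to\Zi\to\Zi,\qquad \widehat\Z_p\to\widehat\Z_p\to\Z_p,\qquad \widehat\Z_p\to\Q_p\to\Zi.
\]
By (E) and (D), $d$ satisfies \eqref{constraint}. Thus $d\le D$.
\end{proof}

\begin{lem}\label{test}
Let $d\ge3$. In each of the following cases there is a compact pair $(Z,B)$ with $\ed Z\le[L]$ and $\dim Z=d$ having the stated property.

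$(1)$ If $d\le m_0$: the group $H^d(Z,B;\Z)$ has an element of infinite order.

$(2)$ If $d\le m_0$ and $d\le m_p$: the group $H^d(Z,B;\Zi)$ is a nonzero divisible $p$-group.

$(3)$ If $d\le l_p$ and $d-1\le m_p$: the group $H^d(Z,B;\Z)$ is a nonzero divisible $p$-group.
\end{lem}

\begin{proof}
Apply (R) to the following Bockstein functions, whose unlisted values are $1$. In (1), take the value $d$ on $\Q$ and on all $\Z_{(q)}$. In (2), take the value $d$ on these groups and on $\Z_p,\Zi$. In (3), take $d$ on $\Zl$ and $d-1$ on $\Z_p,\Zi$. Each function is at most $D$, so $\ed Z\le[L]$.

Choose $B$ with $H^d(Z,B;G)\ne0$, where $G=\Q,\Zi,\Z$ respectively. Divisibility in (2) follows from $H^{d+1}(Z,B;\Z_p)=0$. In (3) the group vanishes after tensoring with $\Z_p$ or with $\Z[1/p]$, because $\dim_{\Z_p}Z<d$ and $\dim_{\Z[1/p]}Z=1$.
\end{proof}

\section{Homotopy groups of $[L]$-connected pairs}\label{S:homotopy}

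Fix $k$ with $2\le k\le n-1$. Then the compacta of Lemma~\ref{test} with $d\le k+2$ belong to $\T$.

Call a mapping $\varphi\colon V\to W$ of nonempty $CW$-complexes {\it solvable} if $\varphi g$ extends over $Z$ for every compactum $Z\in\T$, every closed $B\subset Z$ and every $g\colon B\to V$. A mapping that factors up to homotopy through a solvable one is solvable. Open subsets of Banach spaces have the homotopy type of $CW$-complexes, and in this sense the inclusions $\U_i(x)\subset\U_{i+1}(x)$ of an open filtration are solvable.

\begin{lem}\label{susp}
Let $\gamma\colon P\to W$ be a solvable mapping of a finite complex, let $Z\in\T$ be a compactum with a closed subset $B$, and let $f\colon(Z,B)\to(\Sigma P,*)$. Then $\gamma(P)$ lies in a finite subcomplex $W'\subset W$ such that $\Sigma\gamma\circ f\colon(Z,B)\to(\Sigma W',*)$ is null-homotopic.
\end{lem}

\begin{proof}
Let $*$ be the vertex of the lower cone. Let $Z'$ and $B'$ be the preimages under $f$ of the upper cone and of the equator $P$. The mapping $\gamma f|_{B'}$ extends to a mapping of $Z'$ into a finite subcomplex $W'\supset\gamma(P)$. The upper cone over $W'$ is an absolute retract, so $\Sigma\gamma\circ f|_{Z'}$ is homotopic to this extension rel $B'$. Thus $\Sigma\gamma\circ f$ deforms rel $B$ into the lower cone.
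\end{proof}

\begin{defin}
A homomorphism $h\colon G\to G'$ of abelian groups is {\it $k$-small} if
\begin{itemize}
\item[(a)] $h(G)\subset\Tor G'$ when $k<m_0$;
\item[(b)] $h(G)\subset p^rG'+\Tor G'$ for all $r$ and all $p$ with $k<l_p$;
\item[(c)] $h$ annihilates the $p$-torsion of $G$ for all $p$ with $k<m_p$.
\end{itemize}
A simply connected complex $W$ is {\it $k$-reduced} if, for $2\le j<k$, the group $\pi_j(W)$ is torsion when $j<m_0$ and is uniquely $p$-divisible when $j<m_p$.
\end{defin}

Composing a $k$-small homomorphism with any homomorphism, on either side, leaves it $k$-small.

\begin{lem}\label{key}
If $\varphi\colon V\to W$ is solvable and $W$ is $k$-reduced, then the induced homomorphism $h\colon\pi_k(V)\to\pi_k(W)$ is $k$-small for every base point of $V$.
\end{lem}

\begin{proof}
Let $\widetilde W\to W$ be the $(k-1)$-connected cover, so that $H_k(\widetilde W)=\pi_k(W)$. It is the fiber of the mapping of $W$ to its $(k-1)$-st Postnikov section. By the Serre spectral sequence, $\widetilde W\to W$ induces an isomorphism in homology with coefficients
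\begin{equation}\label{iso}
\Q\ \text{ if }k\le m_0,\qquad\Zi\ \text{ if }k\le m_p,\qquad\Zl\ \text{ if both hold.}
\end{equation}
Let $\alpha\in\pi_k(V)$, and let $\gamma\colon S^k\to W$ be the composition of a representative with $\varphi$.

(a) Take $(Z,B)$ from Lemma~\ref{test}(1) with $d=k+1$, and a class $w\in H^{k+1}(Z,B;\Z)$ of infinite order. By Hopf's theorem, $w$ is induced by a mapping $f\colon(Z,B)\to(S^{k+1},*)$. Lemma~\ref{susp} gives a finite complex $W'$ with
\begin{equation}\label{pair}
\langle c,\gamma_*[S^k]\rangle\,w=0\qquad\text{for all }c\in H^k(W';\Z).
\end{equation}
So $\gamma_*[S^k]$ has finite order, and by \eqref{iso} so has $h(\alpha)$.

(b) In view of (a), assume $m_0\le k<l_p$. Then $k\le m_p$ by \eqref{BI5}. Use Lemma~\ref{test}(3) with $d=k+1$, and take $w$ of order $p^r$. Now \eqref{pair} shows that $\gamma_*[S^k]\in p^rH_k(W')+\Tor H_k(W')$. Hence $\gamma_*[S^k]\otimes p^{-r}=0$ in $H_k(W;\Zi)$. By \eqref{iso}, $h(\alpha)\otimes p^{-r}=0$ in $\pi_k(W)\otimes\Zi$. This means that $h(\alpha)$ is divisible by $p^r$ modulo torsion.

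(c) Let $k<m_p$ and $p^r\alpha=0$. Extend the representative of $\alpha$ over $M=S^k\cup_{p^r}e^{k+1}$, and now write $\gamma\colon M\to W$ for its composition with $\varphi$. The complex $\Sigma M$ is the $(k+2)$-skeleton of a $K(\Z/p^r,k+1)$. So if $\dim Z\le k+2$, every class $v\in H^{k+1}(Z,B;\Z/p^r)$ is induced by a mapping $f\colon(Z,B)\to(\Sigma M,*)$.

Suppose first that $l_p\ge k+2$. Use Lemma~\ref{test}(3) with $d=k+2$, and choose $v$ whose integral Bockstein has order $p^r$. Then $f^*$ is injective on $H^{k+2}(\Sigma M;\Z)$. By Lemma~\ref{susp}, $\gamma^*\colon H^{k+1}(W';\Z)\to H^{k+1}(M;\Z)$ is zero. By duality, $\gamma_*$ vanishes on $H_{k+1}(M;\R/\Z)$. Since $\Zi$ is a direct summand of $\R/\Z$, it vanishes on $H_{k+1}(M;\Zi)$. By \eqref{iso}, the same is true of a lifting $\widetilde\gamma\colon M\to\widetilde W$. The universal coefficient theorem gives a natural epimorphism of $H_{k+1}(\,\cdot\,;\Zi)$ onto the $p$-torsion of $H_k(\,\cdot\,)$. Therefore $\widetilde\gamma_*$ vanishes on $H_k(M)$, that is, $h(\alpha)=0$.

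Otherwise $l_p=m_p=k+1$, and $m_0\ge k+1$ by \eqref{BI6}. Use Lemma~\ref{test}(2) with $d=k+1$, and choose $v$ whose image in $H^{k+1}(Z,B;\Zi)$ has order $p^r$. Then $f^*$ is injective on $H^{k+1}(\Sigma M;\Zi)$. Hence $\gamma^*$ vanishes on $H^k(W';\Zi)=\operatorname{Hom}(H_k(W'),\Zi)$. These homomorphisms detect $p$-torsion, so the Hurewicz image of $h(\alpha)$ is zero. By \eqref{iso} the Hurewicz homomorphism of $W$ in degree $k$ is injective on $p$-torsion. Thus $h(\alpha)=0$.
\end{proof}

\begin{lem}\label{factor}
A composition of $r_k=2\cdot3^{k-2}-1$ solvable mappings factors up to homotopy through a $k$-reduced complex.
\end{lem}

\begin{proof}
The segment and the disk belong to $\T$. So a solvable mapping $V\to W$ is null-homotopic on the $1$-skeleton of $V$, and it factors through the simply connected complex obtained by coning off that skeleton. This settles $k=2$.

Assume the statement for $k$. A composition of $r_{k+1}=3r_k+2$ solvable mappings factors through $W_0\to W_1\to W_2$, where the $W_i$ are $k$-reduced and both arrows are solvable. By Lemma~\ref{key}, the induced homomorphisms $h,h'$ on $\pi_k$ are $k$-small.

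Let $S=\{p:k<m_p\}$, and let $G$ be the quotient of $\pi_k(W_1)$ by its $p$-torsion for all $p\in S$. By (c), $h'$ factors through $G$. Let $H\subset G$ consist of the elements that are divisible by all powers of all $p\in S$ and, if $k<m_0$, also have finite order. Since $G$ has no $p$-torsion for $p\in S$, the groups $H$ and $\Tor G$ are uniquely $p$-divisible for these $p$. As $m_p\le l_p$, conditions (a) and (b) show that $h$ maps $\pi_k(W_0)$ into $H$. So $h'h$ factors through $H$.

Wedge $k$-spheres onto $W_0$, one for each element of $H$. Then attach $(k+1)$-cells to kill the kernel of the resulting epimorphism from $\pi_k$ onto $H$. The new complex has $\pi_k=H$ and the same lower homotopy groups as $W_0$, so it is $(k+1)$-reduced. The mapping $W_0\to W_2$ extends over it.
\end{proof}

\begin{cor}\label{small}
A composition of $2\cdot3^{k-2}$ solvable mappings induces a $k$-small homomorphism on $\pi_k$ for every base point.
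\end{cor}

\begin{proof}
Apply Lemma~\ref{factor} to all the mappings but the first, and then Lemma~\ref{key}.
\end{proof}

\section{Selection theorems}\label{S:sel}

We begin with the quasi-finite case, in which $L$ need not be simply connected. The compact sets below play the same role as in \cite{Us,BC}.

\begin{pro}\label{qf}
Let $L$ be quasi-finite, and let $X$ be paracompact with $\dim X\le n$ and $\ed X\le[L]$. Then the last term of every open $n$-filtration over $X$ has a continuous selection.
\end{pro}

\begin{proof}
For compact sets $C$ and $K\ne\varnothing$, write $C\Subset K$ if every mapping of a closed subset of $X$ into $C$ extends to a mapping $X\to K$. If $V\subset U$ is $\T$-connected and $C\subset V$ is compact, then $C\Subset K$ for some compact $K\subset U$. Indeed, let $Z$ be the discrete sum of copies of $X$, one for each mapping of a closed subset of $X$ into $C$. Then $\dim\beta Z\le n$, and $\ed\beta Z\le[L]$ by \cite[Theorem 2.1]{KV}. The sum of these mappings extends over the closure of its domain in $\beta Z$, and then to a mapping $\beta Z\to U$. Let $K$ be its image.

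We construct locally finite open covers $\omega_0,\dots,\omega_n$ of $X$ and compact sets $K_W$, $W\in\omega_i$, such that $\overline W\times K_W\subset\U_i$ and
\begin{equation}\label{supports}
\bigcup\{K_{W'}: W'\in\omega_j,\ j<i,\ W'\cap W\ne\varnothing\}\Subset K_W.
\end{equation}
At step $i$, let $C_x$ be the union of the finitely many earlier sets $K_{W'}$ with $x\in\overline{W'}$. For $i>0$ it lies in $\U_{i-1}(x)$, and for $i=0$ it is empty. Choose a compact $K_x\subset\U_i(x)$ with $C_x\Subset K_x$. Choose a neighbourhood $O_x$ that misses all the other earlier $W'$ and satisfies $O_x\times K_x\subset\U_i$. Take $\omega_i$ with closures refining $\{O_x\}$, and put $K_W=K_x$ for some $x$ with $\overline W\subset O_x$.

By (O), $X=X_0\cup\dots\cup X_n$, where $X_i$ is a discrete union of closed pieces, each contained in some $W\in\omega_i$. By \eqref{supports} we can extend a mapping successively over $X_0,\dots,X_n$, sending each piece into the corresponding $K_W$. The result is a selection of $\U_n$.
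\end{proof}

For a simplex $\tau$ of the nerve $N(\omega)$ of a cover $\omega$, let $U_\tau$ be the intersection of its vertices. The next two lemmas are of a standard kind.

\begin{lem}\label{refine}
Let $\omega$ be a locally finite open cover of a paracompact space. Suppose that a neighbourhood $O(\tau,x)$ of $x$ is given for every simplex $\tau$ and every $x\in U_\tau$. Then there is a locally finite open refinement $\omega'$, with a projection $\pi\colon N(\omega')\to N(\omega)$, such that each $U_{\tau'}$ lies in some $O(\pi\tau',x)$.
\end{lem}

\begin{proof}
Take an open cover $\{U^\circ\}_{U\in\omega}$ with $\overline{U^\circ}\subset U$. For each $x$ choose $U(x)\in\omega$ and an open neighbourhood $O_x\subset U(x)^\circ$ that lies in all $O(\tau,x)$ and misses $U^\circ$ whenever $x\notin U$. If $O_{x_0},\dots,O_{x_r}$ have a common point, then $x_0\in U(x_i)$ for all $i$. So any locally finite open refinement of $\{O_x\}$ will do.
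\end{proof}

\begin{lem}\label{sheaf}
Let $\mathcal F$ be a sheaf on a finite-dimensional paracompact space $X$. Then $H^{k+1}(X;\mathcal F)=0$ in each of the following cases:

$(1)$ $\mathcal F$ is a sheaf of modules over a subring $R\subset\Q$, and $\dim_RX\le k$;

$(2)$ the stalks of $\mathcal F$ are torsion groups, and $\dim_{\Z_p}X\le k$ for every $p$ such that some stalk has $p$-torsion.
\end{lem}

\begin{proof}
Represent a class by an alternating cocycle $c$ on a locally finite cover of finite order. In case (2) put $R=\Z$. In that case Lemma~\ref{refine} lets us assume that each $c(\tau)$ is annihilated by a product $n_\tau$ of primes $p$ with $\dim_{\Z_p}X\le k$.

Let $\mathcal C$ be the sheaf of $R$-modules generated by sections $e(\tau)$ over $U_\tau$, for the oriented $(k+1)$-simplices $\tau$. The relations are $\delta e=0$ and, in case (2), $n_\tau e(\tau)=0$. Then $c$ is the image of the cocycle $e$ under a homomorphism $\mathcal C\to\mathcal F$. So it suffices to show that $H^{k+1}(X;\mathcal C)=0$.

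Let $S_\rho$ be the locally closed set of points that belong to exactly the vertices of a simplex $\rho$. Over $S_\rho$ the sheaf $\mathcal C$ is constant, and its stalk $M_\rho$ is a finitely generated $R$-module. Such a module is built by extensions from $R$ and its quotients $\Z_p$. In case (2) it is built from the permitted groups $\Z_p$ alone. Hence $\dim_{M_\rho}X\le k$, and
\[
H^{k+1}\bigl(X;(M_\rho)_{S_\rho}\bigr)=H^{k+1}\bigl(\overline{S_\rho},\overline{S_\rho}\setminus S_\rho;M_\rho\bigr)=0.
\]
The open sets of points lying in at least $j$ members of the cover give a finite filtration of $\mathcal C$. Its quotients are locally finite sums of the sheaves $(M_\rho)_{S_\rho}$. The cohomology of such a sum is the product of the cohomologies of its terms, and the lemma follows.
\end{proof}

\begin{thm}\label{general}
Let $L$ be simply connected, and let $X$ be a paracompact space with $\dim X\le n$. Suppose that
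\begin{equation}\label{star}
\dim_{\Z_p}X\le D_L(\Zi)\qquad\text{and}\qquad\dim_RX\le D_L(R)
\end{equation}
for all primes $p$ and all subrings $R\subset\Q$. Then $X$ has the $[L]$-selection property of length $3^n$.
\end{thm}

\begin{proof}
By Theorem~\ref{reduction} it suffices to consider an open $3^n$-filtration $\{\U_i\}$. For $O\subset X$ put $\U_i[O]=\bigcap_{x\in O}\U_i(x)$. Every compact subset of $\U_i(x)$ lies in $\U_i[O]$ for some neighbourhood $O$ of $x$.

A {\it $k$-selection} of $\U_i$ consists of a locally finite open cover $\omega$ of $X$ and a mapping $u\colon N(\omega)^{(k)}\to E$ such that $u(\tau)\subset\U_i[U_\tau]$ for all simplices of dimension at most $k$. Composition with a projection carries a $k$-selection to any locally finite refinement. Given an $n$-selection, pass to a refinement of order at most $n+1$ and compose $u$ with a canonical mapping into the nerve. This yields a continuous selection. So our task is to find an $n$-selection.

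Clearly $\U_0$ has a $0$-selection. Let $k\le1$, $k<n$, and let $u$ be a $k$-selection of $\U_k$. For a $(k+1)$-simplex $\tau$ and $x\in U_\tau$, we have $\tau\in\T$. So $u|_{\partial\tau}$ extends over $\tau$ in $\U_{k+1}(x)$, and hence in $\U_{k+1}[O(\tau,x)]$ for some neighbourhood $O(\tau,x)$. Lemma~\ref{refine} now gives a $(k+1)$-selection of $\U_{k+1}$: on simplices collapsed by $\pi$ use $u\pi$, and on the others use the chosen extensions.

Now let $2\le k\le n-1$, and let $(\omega,u)$ be a $k$-selection of $\U_i$. Put $i'=i+2\cdot3^{k-2}$ and $i''=i'+2\cdot3^{k-2}$. We show that $\U_{i''}$ has a $(k+1)$-selection. This will finish the proof, since $2+\sum_{k=2}^{n-1}4\cdot3^{k-2}\le3^n$.

For a nonempty open set $O$ contained in some member of $\omega$, let $\Delta_O$ be the simplex spanned by all members containing $O$. Its $k$-skeleton is simply connected and is mapped by $u$ into $\U_i[O]$. So for $j\ge i$ the groups $\pi_k(\U_j[O],u(t))$, $t\in\Delta_O^{(k)}$, are canonically identified. Denote this group by $A_j(O)$, and put $A_j(O)=0$ for all other $O$. Then $A_j$ is a presheaf, and the associated sheaf $\mathcal A_j$ has stalks $\pi_k(\U_j(x))$. Since $X$ is paracompact, the \v Cech cohomology of $A_j$ is $H^*(X;\mathcal A_j)$ \cite[II.5.10]{Go}.

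The formula $c(\tau)=[u|_{\partial\tau}]\in A_i(U_\tau)$ defines an alternating $(k+1)$-cochain. It is a cocycle by the homotopy addition theorem. Let $\xi\in H^{k+1}(X;\mathcal A_i)$ be its class.

{\it Claim.} The image of $\xi$ in $H^{k+1}(X;\mathcal A_{i''})$ is zero.

By Corollary~\ref{small}, the homomorphisms $\mathcal A_i\to\mathcal A_{i'}\to\mathcal A_{i''}$ are $k$-small on stalks. Let $\mathcal B\subset\mathcal A_{i'}$ be the subsheaf of germs of finite order. If $k<m_0$, then $\mathcal A_i\to\mathcal A_{i'}/\mathcal B$ is zero by (a). If $k\ge m_0$, then by (b) it factors through $\mathcal A_i\otimes R$, where $R=\Z[1/p:k<l_p]$. Here $\dim_RX\le D(R)\le k$, so $H^{k+1}(X;\mathcal A_i\otimes R)=0$ by Lemma~\ref{sheaf}(1). In both cases the image of $\xi$ in $H^{k+1}(X;\mathcal A_{i'})$ comes from $H^{k+1}(X;\mathcal B)$.

By (c), the homomorphism $\mathcal B\to\mathcal A_{i''}$ factors through the quotient of $\mathcal B$ by its $p$-primary parts with $k<m_p$. This quotient has $p$-torsion only when $\dim_{\Z_p}X\le m_p\le k$. Lemma~\ref{sheaf}(2) now proves the claim.

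Thus, after passing to a refinement, we have $c=\delta b$ for a $k$-cochain $b$ of $A_{i''}$. On each $k$-simplex $\rho$, change $u$ rel $\partial\rho$, inside $\U_{i''}[U_\rho]$, by the element $-b(\rho)$. For every $(k+1)$-simplex $\tau$, the new restriction to $\partial\tau$ represents $c(\tau)-\delta b(\tau)=0$. It therefore extends over $\tau$ in $\U_{i''}[U_\tau]$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a paracompact space with $\dim X\le n$ and $\ed X\le[L]$.

$(1)$ If $L$ is quasi-finite, then $X$ has the $[L]$-selection property of length $n$.

$(2)$ If $L$ is simply connected and not deficient, and $X$ is a compactum, then $X$ has the $[L]$-selection property of length $3^n$.

$(3)$ If $\ed(X\times I)\le[L]$, then $X$ has the $[L]$-selection property of length $3^n$, with no restriction on $L$.
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{qf} and Theorem~\ref{reduction}. In part (2), the inequalities \eqref{star} hold by the definition of $D_L$ and the equality $D_L(\Z_p)=D_L(\Zi)$.

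In part (3), if $\dim X\le0$, then the first term of any open filtration has a locally constant selection, and Theorem~\ref{reduction} applies. Otherwise $X$ contains disjoint closed sets $B_0,B_1$ that no clopen set separates. We show that $L$ is simply connected. It is path connected because $\ed I\le[L]$. Given a loop $\gamma$, map $X\times\partial I\cup B_0\times I$ to the base point and map $B_1\times I$ by $\gamma$. An extension over $X\times I$ defines a locally constant function $X\to\pi_1(L)$, equal to $1$ on $B_0$ and to $[\gamma]$ on $B_1$. Hence $[\gamma]=1$.

The suspension isomorphism gives $\dim_GX+1\le\dim_G(X\times I)$. By Lemma~\ref{D}(3),
\[
\dim_\Q X\le m_0,\qquad\dim_{\Z_p}X\le D(\Z_p)-1\le\min\{m_p,\ l_p-1\}.
\]
For a proper subring $R\subset\Q$, Lemma~\ref{sheaf}(2) applied to the sheaves $(\Q/R)_{X\setminus B}$ now gives $\dim_{\Q/R}X\le D(R)-1$. The exact sequence $R\to\Q\to\Q/R$ gives $\dim_RX\le D(R)$. So \eqref{star} holds, and Theorem~\ref{general} applies.
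\end{proof}

\section{Deficient complexes}\label{S:def}

Fix a prime $p$ and an integer $d\ge3$, and put $\Lambda=\Z[1/p]$. A mapping of simplicial complexes is called {\it affine} if it sends each simplex affinely into a simplex. Under such a mapping, preimages of subcomplexes are subcomplexes. The first lemma is a modification of Edwards--Walsh type (cf.\ \cite{Dr3}).

\begin{lem}\label{EW}
For every finite simplicial complex $P$ there are a countable simplicial complex $\widehat P$ and an affine mapping $\varepsilon\colon\widehat P\to P$ with the following properties, where $\widehat Q=\varepsilon^{-1}(Q)$. For every simplex $\tau$, the complex $\widehat\tau$ is $\Z_p$-acyclic. For every subcomplex $Q$, we have $H^3(\widehat P,\widehat Q;\Lambda)=0$.
\end{lem}

\begin{proof}
Leave the $2$-skeleton unchanged and proceed by induction on dimension. If $\dim\tau\ge3$, then $\widehat{\partial\tau}$ is simply connected by van Kampen's theorem. Let $\widehat\tau$ be its localization away from $p$, triangulated so as to contain $\widehat{\partial\tau}$ as a full subcomplex. Send the new vertices to the barycenter of $\tau$.

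Then $\widehat\tau$ is simply connected and $\Z_p$-acyclic, and $H^*(\widehat\tau,\widehat{\partial\tau};\Lambda)=0$. Consequently $H^3(\widehat P,\widehat Q;\Lambda)=H^3(P^{(2)},Q^{(2)};\Lambda)=0$.
\end{proof}

Consider an inverse sequence $\Delta^d=X_1\leftarrow X_2\leftarrow\cdots$ with functions $t_j\colon X_{j+1}\to[0,1]$. We use the same letters for their pullbacks to later terms and to the limit. In each of these spaces, $A$ denotes the preimage of $\partial\Delta^d$, and
\[
B_j=\bigcup_{i<j}\{t_i=1\},\qquad B_1=\varnothing.
\]

\begin{lem}\label{tower}
There is such a sequence of finite simplicial complexes of dimension $d$, with affine bonding mappings, whose limit $X$ satisfies $\dim_\Lambda X\le2$. The sets $\{t_j=0\}$ and $\{t_j=1\}$ are subcomplexes, and each $X_m$ carries $d$-chains $z_1,\dots,z_m$ with coefficients in $\Zi$ such that:
\begin{itemize}
\item[(i)] $pz_1=0$, and $pz_{j+1}=z_j$ for $j<m$;
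\item[(ii)] $\partial z_j$ is supported in $A\cup B_j$;
\item[(iii)] $z_j$ is supported in $\{t_j=0\}$ for $j<m$;
\item[(iv)] the cycle $\partial z_1$ of $A$ has nonzero image in $H_{d-1}(\partial\Delta^d;\Zi)$.
\end{itemize}
\end{lem}

\begin{proof}
On $X_1$ take $z_1=\frac1p\Delta^d$. Suppose that $X_m$ is constructed. The chains $z_j$ have coefficients in $\Z/p^m\subset\Zi$. By the acyclic carrier theorem there is an augmentation-preserving chain mapping
\[
\theta\colon C_*(X_m;\Z/p^m)\to C_*(\widehat X_m;\Z/p^m)
\]
carried by the complexes $\widehat\tau$. Its image lies in a finite subcomplex $P$ of dimension $d$. The chains $\theta z_j$ satisfy (i)--(iii) on $P$. They also satisfy (iv), because $\varepsilon_*\theta$ is carried by simplices and so induces the identity on $H_*(A;\Z/p^m)$. Put
\[
X_{m+1}=P\times\{0\}\ \cup\ P^{(d-1)}\times[0,1].
\]
Let $t_m$ be the second coordinate, and let the bonding mapping be the projection to $P$ followed by $\varepsilon$. For $j\le m$, the new $z_j$ is $\theta z_j\times0$.

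Choose $w\in C_d(P;\Zi)$ with $pw=\theta z_m$. Write $\partial w=c+c'$, where $c'$ is the part lying in $A\cup B_m$. Then $pc=0$ by (ii), and $\partial c=-\partial c'$ is supported in $A\cup B_m$. Put $z_{m+1}=w\times0+\Pi c$, where $\Pi$ is the prism operator, oriented so that $\partial\Pi c=c\times1-c\times0-\Pi\partial c$. Then $pz_{m+1}=z_m$, and
\[
\partial z_{m+1}=c'\times0+c\times1-\Pi\partial c
\]
is supported in $A\cup B_{m+1}$. Finally, triangulate $X_{m+1}$, subdividing the chains as well, so finely that the images of its simplices in $X_1,\dots,X_{m+1}$ have diameter less than $1/m$.

Let $B\subset X$ be closed, and let $Q_m$ be the smallest subcomplex of $X_m$ containing the image of $B$. The bonding mappings send $Q_{m+1}$ into $Q_m$, and $B=\varprojlim Q_m$ by the choice of triangulations. Each mapping $(X_{m+1},Q_{m+1})\to(X_m,Q_m)$ factors through $(\widehat X_m,\widehat Q_m)$. Hence $H^3(X,B;\Lambda)=0$ for all $B$, which means that $\dim_\Lambda X\le2$ \cite[Theorem 1.1]{Dr3}.
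\end{proof}

\begin{thm}\label{counter}
Let $X$ be the compactum of Lemma~\ref{tower}. There is a multivalued mapping $\Phi\colon X\to l_2$ with open graph such that each value is contractible or has the homotopy type of $K(\Zi,d-1)$, and some continuous selection of $\Phi$ over $A$ does not extend over $X$.
\end{thm}

\begin{proof}
Let $G$ be the free abelian group on $e_1,e_2,\dots$. For $x\in X$, let $G_x$ be generated by the $e_j$ with $x\notin B_j$. Let $R_x\subset G_x$ be generated by
\[
pe_1,\qquad pe_{j+1}-e_j\ \ (x\notin B_{j+1}),\qquad e_j\ \ (x\notin B_j,\ t_j(x)>0).
\]
For a fixed $g\in G$, the conditions $g\in G_x$ and $g\in R_x$ are open in $x$. If no $t_j(x)$ equals $1$, then $G_x/R_x$ is a quotient of $\Zi$. If $j$ is the first index with $t_j(x)=1$, then $G_x/R_x$ is generated by $e_j$, which lies in $R_x$. So $G_x/R_x$ is always $\Zi$ or $0$.

Let $K$ be the countable $\Delta$-complex whose $r$-simplices are the cochains $a\in C^{d-1}(\Delta^r;G)$, with faces given by restriction. Let $K_x$ be the subcomplex of those $a$ that take values in $G_x$ and whose coboundary takes values in $R_x$. It underlies the simplicial abelian group associated by the Dold--Kan correspondence with the chain complex $R_x\to G_x$ in degrees $d$ and $d-1$. Hence $K_x$ is a $K(G_x/R_x,d-1)$. The tautological cochain $\mathbf a\in C^{d-1}(K;G)$ takes values in $G_x$ on $K_x$, and $\delta\mathbf a$ takes values in $R_x$ there.

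The cocycle on $\partial\Delta^d$ that equals $e_1$ on one face and $0$ on the others defines a mapping $f_0\colon\partial\Delta^d\to K$. Its image $K^0$ lies in every $K_x$, and on $K^0$ the cochain $\mathbf a$ is a cocycle with values in $\Z e_1$.

Triangulate $K$ by its second barycentric subdivision, and let $\iota\colon K\to l_2$ be given by barycentric coordinates $y_v$. For $y\in l_2$ with $\mu(y)=\sup_vy_v>0$, put $\nu(y)=\{v:y_v\ge\mu(y)/2\}$. This set is finite, and $\nu(y')\subset\nu(y)$ for $y'$ near $y$. Define
\[
\Phi(x)=\{y:\mu(y)>0\text{ and }\nu(y)\text{ spans a simplex of }K_x\}.
\]
The graph of $\Phi$ is open. Let $\rho(y)\in K$ have coordinates proportional to $\max\{0,y_v-\mu(y)/2\}$. Straight-line homotopies show that $\rho\colon\Phi(x)\to K_x$ and $\iota$ are inverse homotopy equivalences. Let $f$ be the projection $A\to\partial\Delta^d$ followed by $\iota f_0$. It is a selection of $\Phi$ over $A$.

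Suppose that $f$ extends to a selection $s$ over $X$. Define $G^m_x,R^m_x,K^m_x,\Phi^m$ as above, using only $e_1,\dots,e_m$ and the relations that involve only $t_1,\dots,t_{m-1}$. Then $\Phi^m$ is defined on $X_m$, and $\Phi$ is the increasing union of the open sets $\Phi^m$. By compactness, $s$ is a selection of some $\Phi^m$. Approximate $s$, rel $A$, by a mapping that factors through a term of the inverse sequence. After increasing $m$, we obtain a selection $s'\colon X_m\to l_2$ of $\Phi^m$ that is given on $A$ by the same formula as $f$. (If the projections are not onto, note that the closed sets where the selection condition fails form an inverse sequence with empty limit, so one of them is empty.)

Subdivide $X_m$ so that $\rho s'(\tau)\subset K^m_x$ for every closed simplex $\tau$ and every $x\in\tau$. Take a cellular approximation $g$ of $\rho s'$ that keeps each $\tau$ inside the smallest subcomplex of $K$ containing $\rho s'(\tau)$. Write $g^*\mathbf a=\sum_{j\le m}a_je_j$ with $a_j\in C^{d-1}(X_m;\Z)$. Then $a_j$ vanishes on $B_j$. On $A$, the mapping $g$ is homotopic in $K^0$ to the projection followed by $f_0$. So $a_j|_A=0$ for $j>1$, and $a_1|_A$ represents the pullback of a generator of $H^{d-1}(\partial\Delta^d;\Z)$. By (ii) and (iv),
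\begin{equation}\label{nonzero}
\sum_j\langle\delta a_j,z_j\rangle=\sum_j\langle a_j,\partial z_j\rangle=\langle a_1,\partial z_1\rangle\ne0.
\end{equation}

On the other hand, let $x$ be an interior point of a $d$-simplex $\tau$. Then $\sum_j\delta a_j(\tau)e_j\in R_x^m$. By (i) and (iii), the homomorphism that sends $e_j$ to the coefficient of $\tau$ in $z_j$ annihilates $R^m_x$. So every $\tau$ contributes zero to the left side of \eqref{nonzero}. This is a contradiction.
\end{proof}

\begin{thm}\label{char}
For a simply connected complex $L$ the following are equivalent:

$(a)$ $L$ is not deficient;

$(b)$ every finite-dimensional compactum $X$ with $\ed X\le[L]$ has the $[L]$-selection property of some length;

$(c)$ for every such $X$ and every $\Phi\colon X\to l_2$ with open graph and values in $AE([L])$, continuous selections of $\Phi$ over closed subsets extend over $X$.
\end{thm}

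\begin{proof}
Theorem~\ref{main}(2) gives $(a)\Rightarrow(b)$. A mapping into $l_2$ with open graph is complete. It is also lower $[L]$-continuous, since balls are absolute extensors for paracompact spaces. So the constant filtration gives $(b)\Rightarrow(c)$.

Suppose that $d=D(\Z_p)>D(\Zi)$. Then $D(\Zi)=d-1$ is finite and $d\ge3$. Take $X$ and $\Phi$ from Theorem~\ref{counter}. Since $\dim_\Lambda X\le2$, the function $d_X$ is at most $2$ on $\Q$ and on the groups belonging to primes other than $p$. It is at most $d$ on $\Z_p$ and $\Zl$, and at most $d-1$ on $\Zi$ by \eqref{BI6}. Thus $d_X\le D$, and $\ed X\le[L]$. By Lemma~\ref{D}(3), every paracompact $Z$ with $\ed Z\le[L]$ has $\dim_{\Zi}Z\le d-1$. So the values of $\Phi$ belong to $AE([L])$, and $(c)$ fails.
\end{proof}

For $L=S^3\vee M(\Q,2)$, Lemma~\ref{D}(1) and \eqref{BI6} give $D(\Q)=D(\Zi)=2$ and $D(\Z_p)=D(\Zl)=3$. This is the deficient complex with $[L]\le[S^3]$ mentioned in the introduction.

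\section{Applications of selection theorems}\label{S:appl}

\begin{cor}\label{EM}
Let $k\ge2$ and $L=K(G,k)$. If $G$ is $\Z_p$ or a subring of $\Q$, then every paracompact $X$ with $\dim X\le n$ and $\dim_GX\le k$ has the $[L]$-selection property of length $3^n$. If $G=\Zi$, then some compactum $X$ with $\dim X\le k+1$ and $\dim_GX\le k$ does not have this property for any length.
\end{cor}

\begin{proof}
We compute $D$ by Lemma~\ref{D}(1); the unlisted values are infinite. If $G\subset\Q$ is a subring, then the homology groups of $L$ in positive degrees are $G$-modules. So $D=k$ on $\Q$ and on $\Z_p,\Zi,\Zl$ for $1/p\notin G$. In particular, $D(R)$ is finite only for subrings $R\supset G$, and \eqref{star} follows from Lemma~\ref{sheaf}(1).

If $G=\Z_p$, then $D(\Z_p)=D(\Zi)=k$, and \eqref{star} is immediate. In both cases Theorem~\ref{general} applies. If $G=\Zi$, then $D(\Zi)=k$ and $D(\Z_p)=k+1$, and we use the proof of Theorem~\ref{char} with $d=k+1$.
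\end{proof}

A mapping $f\colon Y\to X$ is {\it soft with respect to $Z$} if, for every $g\colon Z\to X$, each lifting of $g$ over a closed subset of $Z$ extends to a lifting over $Z$. It is {\it $[L]$-soft} if this holds for all paracompact $Z$ with $\ed Z\le[L]$. An $[L]$-soft mapping of metric spaces has fibers in $AE([L])$ and a lower $[L]$-continuous inverse \cite[Theorem 4.2]{BCK}. The converse was proved for finite $L$ with $[L]\le[S^n]$ in \cite[Theorem 7.1]{BCK}.

\begin{thm}
Let $f\colon Y\to X$ be a mapping of Polish spaces with fibers in $AE([L])$ and with $f^{-1}$ lower $[L]$-continuous. Then $f$ is soft with respect to every space covered by Theorem~\ref{main}. In particular, $f$ is $[L]$-soft if $L$ is quasi-finite and $[L]\le[S^n]$. For every deficient $L$, some such $f$ is not $[L]$-soft.
\end{thm}

\begin{proof}
For $g\colon Z\to X$, the mapping $f^{-1}g$ has closed graph, is lower $[L]$-continuous, and has values in $AE([L])$. Apply Theorem~\ref{main} to the constant filtration. For the last statement, take the projection $\Gamma_\Phi\to X$ from the proof of Theorem~\ref{char}.
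\end{proof}

The Hurewicz-type theorems of \cite{BCK,BC} require the complex that bounds the base to be finite. This can now be relaxed.

\begin{thm}
Let $M$ be a countable locally finite complex that is either quasi-finite, or simply connected and not deficient. Let $f\colon X\to Y$ be a mapping of compacta with $\dim Y<\infty$ and $\ed Y\le[M]$. If $\ed(f^{-1}(y)\times Z)\le[L]$ for all $y\in Y$ and all Polish $Z$ with $\ed Z\le[M]$, then $\ed X\le[L]$.
\end{thm}

\begin{proof}
We use the reduction of \cite[Theorem 7.6]{BCK}. Let $A\subset X$ be closed and let $g\colon A\to L$. Let $C$ be the metric cone over $L$, with vertex $v$. The space $\mathcal E$ of all extensions $X\to C$ of $g$ is a Polish absolute retract. The mapping
\[
F(y)=\{h\in\mathcal E:v\notin h(f^{-1}(y))\}
\]
has open graph, so it is complete and lower $[M]$-continuous.

Let $B$ be closed in a Polish space $Z$ with $\ed Z\le[M]$. A mapping $B\to F(y)$, together with $g$, defines a mapping $B\times X\cup Z\times A\to C$. By hypothesis it extends over $Z\times f^{-1}(y)$ with values in $C\setminus\{v\}\cong L\times[0,1)$. It then extends over $Z\times X$ with values in $C$. By (P), $F(y)\in AE([M])$.

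Theorem~\ref{main} gives a continuous selection $s$ of $F$. The mapping $x\mapsto s(f(x))(x)$, followed by the retraction $C\setminus\{v\}\to L$, extends $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} N.~Brodsky, A.~Chigogidze,
{\it Hurewicz theorem for extension dimension}, arXiv:math/0204319.

\bibitem{BCK} N.~Brodsky, A.~Chigogidze, A.~Karasev,
{\it Approximations and selections of multivalued mappings of finite-dimensional spaces}, arXiv:math/0106064.

\bibitem{Dr1} A.~N.~Dranishnikov,
{\it Homological dimension theory}, Russian Math. Surveys 43:4 (1988), 11--63.

\bibitem{Dr2} A.~N.~Dranishnikov,
{\it Extension of mappings into CW-complexes}, Math. USSR-Sb. 74 (1993), 47--56.

\bibitem{Dr3} A.~N.~Dranishnikov,
{\it Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions 6:3 (2001), arXiv:math/0501523.

\bibitem{DL} A.~Dranishnikov, M.~Levin,
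{\it Dimension of the product and classical formulae of dimension theory}, arXiv:1112.1974.

\bibitem{Dy1} J.~Dydak,
{\it Cohomological dimension and metrizable spaces}, Trans. Amer. Math. Soc. 337 (1993), 219--234.

\bibitem{Dy2} J.~Dydak,
{\it Cohomological dimension and metrizable spaces. II}, Trans. Amer. Math. Soc. 348 (1996), 1647--1661.

\bibitem{En} R.~Engelking,
{\it Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem{Go} R.~Godement,
{\it Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

\bibitem{Gu} V.~Gutev,
{\it Constructing selections stepwise over skeletons of nerves of covers}, arXiv:1809.07745.

\bibitem{Ka1} A.~V.~Karasev,
{\it Continuous selections with respect to extension dimension}, arXiv:math/9912193.

\bibitem{Ka2} A.~V.~Karasev,
{\it On two problems in extension theory}, Topology Appl. 153 (2006), 1609--1613.

\bibitem{KV} A.~Karasev, V.~Valov,
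{\it Extension dimension and quasi-finite CW-complexes}, arXiv:math/0405199.

\bibitem{Mi} E.~Michael,
{\it Continuous selections. II}, Ann. of Math. 64 (1956), 562--580.

\bibitem{SB} E.~V.~Shchepin, N.~B.~Brodsky,
{\it Selections of filtered multivalued mappings}, Proc. Steklov Inst. Math. 212 (1996), 209--229.

\bibitem{Us} V.~V.~Uspenskij,
{\it A selection theorem for C-spaces}, Topology Appl. 85 (1998), 351--374.

\end{thebibliography}
\end{document}
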